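\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\tb}{\tilde\beta}
\newcommand{\tg}{\tilde\gamma}
\newcommand{\tw}{\tilde\omega}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Absolute instability of the rotating-disk layer]{Absolute instability for the rotating-disk boundary layer at high Reynolds number}
\author{Claude}
\date{Autonomous unpublished manuscript}

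\begin{abstract}
We study the Navier--Stokes equations linearized around the boundary layer on a rotating disk, in the parallel-flow approximation and with the no-slip condition. We prove that at every sufficiently large Reynolds number some compactly supported disturbances grow exponentially at a fixed radius, although the radial velocity points outward at every height. For a small azimuthal wavenumber $\be$, the growth rate in the limit of large Reynolds number is at least $(c_*+o(1))\be^{9/4}$, with an explicit $c_*>0$. Lingwood discovered this absolute instability numerically in 1995, and we know of no earlier proof. The result holds for a general class of three-dimensional layers with one-signed crossflow.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An unstable open flow can respond to a localized disturbance in two ways. The disturbance may be swept away as it grows, so that the flow recovers at each fixed station, or it may grow in place. The instability is called convective in the first case and absolute in the second. The distinction comes from plasma physics \cite{Br}. In fluid mechanics it separates flows which amplify external noise from flows which can sustain their own oscillations \cite{HM}. The best-known example of an absolutely unstable boundary layer is von K\'arm\'an's flow over a rotating disk \cite{Ka}, the standard model for layers with crossflow since \cite{GSW}.

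\subsection{Absolute instability problem}

For a flow which is invariant in a direction $x$, the question is the following.\smallskip

\emph{Is there a compactly supported datum for which the solution of the linearized equations grows exponentially on a fixed bounded set?}\smallskip

\noindent Unstable normal modes do not decide it. By Briggs's criterion one needs a frequency $\om$ with $\Im\om>0$ at which two complex wavenumbers collide, and these must \emph{pinch} the contour of the Fourier integral. The pinching condition is global: it depends on the spectrum at all wavenumbers. See \cite{SS} for the mathematical theory, and \cite{Ki} for a recent verification in a problem with an algebraic dispersion relation.

Lingwood \cite{L95} found numerically that the rotating-disk layer is absolutely unstable in the radial direction beyond a Reynolds number of about $510$. This is close to the value at which transition is observed \cite{L96}, and her finding underlies later theories of that transition \cite{Pi}. It is surprising because there is no reverse flow in the radial direction. Turkyilmazoglu and Gajjar \cite{TG} and Healey \cite{H06} developed formal long-wave theories for the inviscid problem. Healey \cite{H04} also observed that Lingwood's viscous branch points and those which approach the inviscid limit form different families, so the passage to small viscosity needs care. The rigorous instability results for boundary layers that we know, such as \cite{DG,GGN,BG}, concern normal modes or moving wave packets. The situation is as follows.

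\begin{center}\small
\begin{tabular}{|l|l|l|l|}
\hline
\textbf{Flow}&\textbf{Conclusion}&\textbf{Method}&\textbf{Reference}\\\hline
Plane layers&unstable normal modes&proof&\cite{GGN}\\\hline
Plane layers&growing, moving packets&proof&\cite{BG}\\\hline
Rotating disk&absolute instability&numerical&\cite{L95,H04}\\\hline
Rotating disk&inviscid long-wave saddles&formal&\cite{TG,H06}\\\hline
Ekman layer&absolute instability&numerical&\cite{L97}\\\hline
\end{tabular}
\end{center}

\subsection{Main result}

In the frame of the disk, von K\'arm\'an's flow has radial, azimuthal and axial components proportional to $rU(z)$, $rV(z)$ and $H(z)$, where
\begin{equation}\label{vk}
\begin{gathered}
U''-HU'=U^2-(V+1)^2,\quad V''-HV'=2U(V+1),\quad H'=-2U,\\
U(0)=V(0)=H(0)=0,\quad U(\infty)=0,\quad V(\infty)=-1,\quad U>0\ \text{on }(0,\infty).
\end{gathered}
\end{equation}
The Reynolds number $R$ is the radius measured in units of the layer thickness. Put $\nu=R^{-1}$ and $x=r-R$, and let $\be=n/R$ for a disturbance proportional to $e^{in\theta}$. Freezing the coefficients at $r=R$ gives the parallel-flow system studied in \cite{L95}:
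\begin{equation}\label{ling}
\left\{\begin{aligned}
&(\pa_t+U\pa_x+i\be V)u+u_3(U',V',0)+\nabla p-\nu\Delta u+\nu(H\pa_zu+\mathcal Cu)=0,\\
&\nabla\cdot u+\nu u_1=0,\qquad u|_{z=0}=0,\qquad (x,z)\in\R\times\R_+.
\end{aligned}\right.
\end{equation}
Here $\nabla=(\pa_x,i\be,\pa_z)$, $\Delta=\nabla\cdot\nabla$, and the Coriolis and curvature terms are
$\mathcal Cu=(Uu_1-2(V+1)u_2,\ Uu_2+2(V+1)u_1,\ H'u_3)$.

We treat the more general system
\begin{equation}\label{lns}
\left\{\begin{aligned}
&(\pa_t+U\pa_x+i\be V)u+u_3(U',V',0)+(\nabla-\mu e_1)p-\nu\Delta u=\nu Bu,\\
&(\nabla+\mu e_1)\cdot u=0,\qquad u|_{z=0}=0,
\end{aligned}\right.
\end{equation}
where $0\le\mu\le\nu\le1$ and $B=B_0+B_1\pa_x+B_2\pa_z$. The matrices $B_j(z)$ may depend on $\nu,\be$ and are bounded by a fixed constant. Multiplying $(u,p)$ by $e^{\nu x/2}$ turns \eqref{ling} into \eqref{lns} with $\mu=\nu/2$, and does not affect compact support or local growth rates. The case $\mu=0$, $B=0$ is the usual linearization around $(U,V,0)$. By the energy estimate, \eqref{lns} generates a semigroup on the fields in $L^2$ satisfying the constraint, with norm at most $e^{C_0t}$ and $C_0$ independent of $\nu$.

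We assume that the profile is smooth and satisfies\smallskip

\noindent\textbf{(H)} $U(0)=V(0)=0$, $U>0>V$ on $(0,\infty)$, $a:=U'(0)>0$, $b:=-V'(0)>0$, and there are $A_\infty,\kappa>0$ such that, as $z\to\infty$,
\[
U^{(j)}=(-\kappa)^j(A_\infty+o(1))e^{-\kappa z},\qquad (V+1)^{(j)}=O(e^{-\kappa z}),\qquad j=0,1,2.
\]
Thus $x$ is the direction perpendicular to the outer stream, and $U$ is the crossflow. Set
\[
\tau=\frac ba,\quad K=\int_0^\infty U^2\,dz,\quad M=-\int_0^\infty UV\,dz,\quad c_*=\frac4aK^{1/4}\Big(\frac\tau3\Big)^{3/4}.
\]

\begin{theorem}\label{main}
Assume \textup{(H)}. There are $\be_0>0$ and, for $0<\be\le\be_0$, positive numbers
\[
\sigma_*(\be)=c_*\be^{9/4}\big(1+O(\be^{3/8})\big)
\]
with the following property. Let $0<\sigma<\sigma_*(\be)$, and let $\mathcal O\subset\R\times\R_+$ be a nonempty bounded open set. Then there are $\psi\in C_c^\infty(\R\times\R_+)$ and $\delta>0$ such that, whenever $0<\nu\le\delta$ and $|\tb-\be|\le\delta$, the solution of \eqref{lns} with wavenumber $\tb$ and datum $u(0)=(0,\pa_z\psi,-i\tb\psi)$ satisfies
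\[
\limsup_{t\to\infty}\frac1t\log\|u_3(t)\|_{L^2(\mathcal O)}\ge\sigma.
\]
\end{theorem}

Problem \eqref{vk} is solvable and all its solutions satisfy (H), by Lemma \ref{profile}. Taking $n$ to be the integer part of $\be R$, we obtain the following.

\begin{corollary}
For every solution of \eqref{vk} there are $R_0,\sigma>0$ such that, for each $R\ge R_0$, the system \eqref{ling} is absolutely unstable for some integer azimuthal wavenumber $n$, with growth rate at least $\sigma$.
\end{corollary}

We add a few comments.
\begin{itemize}
\item[1.] The function $\psi$ can be any test function outside one hyperplane, see \eqref{generic}. This condition is invariant under translation in $x$. Hence $\mathcal O$ may lie as far upstream of the datum as we like, although $U\ge0$.
\item[2.] The number $\sigma_*(\be)$ is the imaginary part of the frequency at a pinch point of the Rayleigh equation, located in \eqref{saddle}. The scale $\be^{3/4}$ of this saddle and its position near the imaginary axis go back to Healey's formal theory \cite{H06}. What we add is control of the errors, a proof of pinching, and the passage to the viscous initial value problem.
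\item[3.] As in \cite{L95}, the statement concerns the parallel-flow system. It does not assert global instability of the radially varying flow, which is a different question \cite{DC}. It gives neither the critical Reynolds number nor an upper bound on the growth rate. The Ekman layer is not covered, because its crossflow changes sign.
\end{itemize}

\subsection{Ideas and sketch of the proof}

\subsubsection{Long waves}
For disturbances $e^{i\al x-i\om t}$, set $Q=\al U+\be V-\om$ and $\ga^2=\al^2+\be^2$. The Rayleigh equation is
\begin{equation}\label{ray}
\phi''-\ga^2\phi-\frac{Q''}Q\phi=0.
\end{equation}
If $\al$ lies in a closed sector of the lower half-plane and $\om$ in the first quadrant, the three terms of $Q$ lie in one convex cone and cannot cancel. There is then no critical layer, and the classical long-wave expansion (see \cite{DR}) can be justified uniformly. This is done in Section \ref{s2}. On the scale $\al\sim\be^{3/4}$ the dispersion relation reduces to the function
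\[
h(\xi)=3\xi^{-1}+\xi^3,
\]
which has a saddle at $\xi=-i$.

\subsubsection{Choice of the contour}
The main difficulty is to show that this saddle pinches. We do not follow the spectrum for real $\al>0$, where the profile has inflectional instabilities that we cannot compute. Instead we turn the positive half of the contour onto the ray $\arg\al=-\pi/6$. In Section \ref{s3} we construct a path from large $\Im\om$ to the saddle frequency along which exactly one root crosses the new contour, and this root ends at the saddle.

\subsubsection{Resolvent estimates}
In Section \ref{s4} we show that the viscous resolvent is bounded, uniformly in $\nu$, wherever the Rayleigh equation is invertible and also for all large real $\al$. We split the vorticity into a part with Dirichlet condition and a boundary corrector fixed by a moment condition, a technique of \cite{CLWZ} and \cite{CDLZ}. In the range $|\al|\sim\nu^{-1/2}$ we need Romanov's theorem on Couette flow \cite{Ro}.

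\subsubsection{Growth at a fixed position}
In Section \ref{s5} we continue the Laplace transform of the solution once around the saddle frequency. It returns with a different value. This argument uses only contours on which the inviscid problem is invertible, so we never have to locate a viscous branch point.\medskip

\noindent\emph{Notation.} We write $X\lesssim Y$ for $X\le CY$, and $X\sim Y$ if also $Y\lesssim X$. In Sections \ref{s2} and \ref{s3} the constants depend only on the profile, unless stated otherwise. The norm of $L^2(\R_+)$ is $\|\cdot\|$. We call $(\al,\om)$ \emph{regular} if $\Im\al\le0$, $\Im\om>0$, $\ga^2\notin(-\infty,0]$, and \eqref{ray} has no nonzero solution in $H_0^1(\R_+)$. Under the first three conditions $|Q|\ge\Im\om$, and the operator in \eqref{ray} is Fredholm of index zero from $H^2\cap H_0^1$ to $L^2$. Hence the regular pairs form a relatively open set.

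\section{Long-wave estimates for the Rayleigh equation}\label{s2}

With $\phi=QF$, equation \eqref{ray} becomes
\begin{equation}\label{F}
(Q^2F')'=\ga^2Q^2F.
\end{equation}
In this section $\Re\om\ge0$, $\Im\om>0$, and $\al$ belongs to
\[
\Sigma=\{0\}\cup\{-2\pi/3\le\arg\al\le-\pi/24\}.
\]
The numbers $\al U$, $\be V$, $-\om$ lie in the cone $-\pi\le\arg\le-\pi/24$. Therefore
\begin{equation}\label{cone}
|Q|\sim|\al|U+\be|V|+|\om|.
\end{equation}
Put $k=|\al|+\be$, $m=k+|\om|$ and $Q_\infty=-\be-\om$. We take $\Re\ga>0$ if $\Re\al>0$ or $\al=0$, and $\ga=\al(1+\be^2/\al^2)^{1/2}$ if $|\al|\ge2\be$. These choices agree where both apply, and no other $\al$ will be needed. Note that $|\ga|\le k$ and $|\al-\tau\be|\sim k$.

\begin{proposition}\label{disp}
For $k$ small enough, \eqref{F} has a solution $F$ which depends holomorphically on $(\al,\om)$ and is asymptotic to a nonzero multiple of $e^{-\ga z}$ as $z\to\infty$. There is $C_1\ge1$ such that $\D:=a\om F(0)$ does not vanish for $|\om|>C_1k^2$. For $|\om|\le C_1k^2$,
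\begin{equation}\label{D}
\begin{aligned}
\D={}&a\om-\frac{\ga\be^2}{\al-\tau\be}-K\al^3-(\tau K-2M)\al^2\be\\
&+O\big(k|\om|+(k\be)^{3/2}+(k\be^2+k^4)|\log k|\big).
\end{aligned}
\end{equation}
\end{proposition}

In particular, when $\Re\ga>0$, the pair $(\al,\om)$ is regular if and only if $\D\ne0$. We treat $z\ge1$ and $z\le1$ separately.

\subsection{Estimates away from the wall}

\begin{lemma}\label{outer}
For small $k$ there is a solution $F$ as in Proposition \ref{disp} with $F(1)=1$, for which $Y=-Q^2F'/F$ satisfies $|Y(1)|\lesssim km^2$ and
\[
Y(1)=\ga Q_\infty^2+\ga^2\int_1^\infty(Q^2-Q_\infty^2)\,dz+O\big(k^{5/2}|Q_\infty|^{3/2}+k^4m\big).
\]
\end{lemma}

\begin{proof}
On $[1,\infty)$ we have $|Q|\sim N:=ke^{-\kappa z}+|Q_\infty|$ and $|Q-Q_\infty|\lesssim ke^{-\kappa z}$. The equation for $Y$ is $Y'=Y^2/Q^2-\ga^2Q^2$. We look for $Y=\ga Q_\infty^2+y$ with
\[
y(z)=\int_z^\infty\Big[\ga^2\Big(Q^2-\frac{Q_\infty^4}{Q^2}\Big)-\frac{2\ga Q_\infty^2y+y^2}{Q^2}\Big]ds.
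\]
Use the norm $\sup_{z\ge1}|y|/(k^3e^{-\kappa z}N)$. The function $N$ decreases and $|Q^2-Q_\infty^4/Q^2|\lesssim ke^{-\kappa z}N$. So the source has norm $O(1)$, the linear term has operator norm $O(k)$, and the quadratic term has norm $O(k^2)$. The contraction principle gives a holomorphic solution of norm $O(1)$. Set $F=\exp(-\int_1^zY/Q^2)$. Since $Y/Q^2-\ga$ is integrable, $F$ has the required behavior at infinity.

The terms containing $y$ contribute $O(k^4m)$ to $y(1)$. In the source, write
\[
Q^2-\frac{Q_\infty^4}{Q^2}=Q^2-Q_\infty^2+Q_\infty^2\Big(1-\frac{Q_\infty^2}{Q^2}\Big),\qquad
\Big|1-\frac{Q_\infty^2}{Q^2}\Big|\lesssim\frac{ke^{-\kappa z}}N\le\Big(\frac{ke^{-\kappa z}}{|Q_\infty|}\Big)^{1/2},
\]
and integrate.
\end{proof}

\subsection{Estimates near the wall}

\begin{lemma}\label{inner}
Let $J(z)=\int_z^1Q^{-2}$ and $T=-(Q^2F')(0)$. For small $k$,
\[
F(0)=1+TJ(0)+O(k^2),\qquad T=Y(1)+\ga^2\int_0^1Q^2\,dz+O(k^3m^2),
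\]
and $|T|\lesssim km^2$, $|J(0)|\lesssim(m|\om|)^{-1}$.
\end{lemma}

\begin{proof}
On $[0,1]$ we have $|Q|\sim N:=kz+|\om|$, so $|J|\lesssim(mN)^{-1}$. Let $\Pi=Q^2F'$ and $S=\sup_{[0,1]}N|F|/m$. From $\Pi(1)=-Y(1)$ and $\Pi'=\ga^2Q^2F$ we get
\[
|\Pi'|\lesssim k^2mNS,\qquad|\Pi|\lesssim km^2(1+kS).
\]
Hence $|F-1|=|\int_z^1\Pi Q^{-2}|\lesssim k(1+kS)m/N$. For small $k$ this gives $S\lesssim1$ and $|F-1|\lesssim km/N$. The formula for $T$ follows from $T=Y(1)+\ga^2\int_0^1Q^2F$. Finally
\[
F(0)=1+\int_0^1\Pi J'=1+TJ(0)-\int_0^1\Pi'J,\qquad|\Pi'J|\lesssim k^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{disp}]
Lemma \ref{inner} gives $|F(0)-1|\lesssim k+k^2/|\om|$, which proves the first assertion about $\D$. Now let $|\om|\le C_1k^2$, so that $m\sim k$.

Put $Q_1=a(\al-\tau\be)z-\om$. Then $|Q_1|\sim kz+|\om|$ for all $z\ge0$, and $|Q-Q_1|\lesssim kz^2$. Thus $|Q^{-2}-Q_1^{-2}|\lesssim k^{-1}(kz+|\om|)^{-1}$ on $[0,1]$, and $\int_1^\infty|Q_1|^{-2}\lesssim k^{-2}$. It follows that
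\[
J(0)=\int_0^\infty\frac{dz}{Q_1^2}+O\Big(k^{-2}\log\Big(2+\frac k{|\om|}\Big)\Big)=-\frac{1+O(k|\log k|)}{a\om(\al-\tau\be)}.
\]
Next, $\int_0^\infty(Q^2-Q_\infty^2)=K\al^2-2M\al\be+O(k|\om|+\be^2)$. Lemmas \ref{outer} and \ref{inner} give
\[
T=\ga\be^2+\ga^2(K\al^2-2M\al\be)+O\big(k^2|\om|+k^{5/2}\be^{3/2}+k^5\big),
\]
and also $|T|\lesssim k\be^2+k^4$. It remains to insert these formulas in $\D=a\om(1+TJ(0)+O(k^2))$ and to use
\[
\frac{\ga^2(K\al^2-2M\al\be)}{\al-\tau\be}=K\al^3+(\tau K-2M)\al^2\be+O(k\be^2).\qedhere
\]
\end{proof}

\section{The pinch point}\label{s3}

Let $\mathfrak r=e^{-i\pi/6}[0,\infty)$ and $\ell=(\tau/3K)^{1/4}\be^{3/4}$.

\begin{proposition}\label{pinch}
For small $\be>0$ there are a simple arc $\mathcal P\subset\{\Re\al>0>\Im\al\}$ from a point $\al_0$ to a point $\al_*$, a function $\Omega$ holomorphic near $\mathcal P$, and a path $\mathcal W$ which comes from $+i\infty$ and ends at $\Omega(\al_0)$, with the following properties.
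\begin{itemize}
\item[(1)] Near the graph of $\Omega$ over $\mathcal P$ we have $\D=(\om-\Omega(\al))E(\al,\om)$, with $E$ holomorphic and nonzero. Moreover $\Omega'\ne0$ on $\mathcal P\setminus\{\al_*\}$, and $\Omega'(\al_*)=0\ne\Omega''(\al_*)$.
\item[(2)] Put $\om_*=\Omega(\al_*)$. On $\mathcal W\cup\Omega(\mathcal P)$ we have $\Re\om>0$ and $\Im\om\ge\Im\om_*$. Furthermore
\begin{equation}\label{saddle}
\begin{aligned}
\al_*&=-i\ell+\Big(\frac\tau3+\frac1{4\tau}+\frac M{3K}\Big)\be+O(\be^{9/8}),\\
\Re\om_*&=\frac{\be^2}a+O(\be^{5/2}),\qquad\Im\om_*=c_*\be^{9/4}\big(1+O(\be^{3/8})\big).
\end{aligned}
\end{equation}
\item[(3)] The arc $\mathcal P$ meets $\mathfrak r$ exactly once, crossing it transversally from above. For $\al'\in\mathfrak r$, the pair $(\al',\om)$ is regular if $\om\in\mathcal W$, and also if $\om=\Omega(\al)$ with $\al\in\mathcal P$ and $\al\ne\al'$.
\end{itemize}
\end{proposition}

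\subsection{Roots on the contour}

A solution $\phi=QF\in H^1_0$ of \eqref{ray} satisfies
\begin{equation}\label{ids}
\int_0^\infty Q^2\big(|F'|^2+\ga^2|F|^2\big)=0,\qquad
\int_0^\infty|\phi'|^2+\Big(\ga^2+\frac{Q''}Q\Big)|\phi|^2=0.
\end{equation}
The first identity is the one behind Howard's semicircle theorem \cite{DR}.

\begin{lemma}\label{easy}
Let $\Im\om>0$. The pair $(\al,\om)$ is regular if $\al\le0\le\Re\om$. It is also regular if $\al=0$ or $-\pi/6\le\arg\al\le0$, provided that $(|\al|+\be)\Im\om\ge C_2$ for a suitable constant $C_2$.
\end{lemma}

\begin{proof}
In the first case $\Re Q<0$ and $\Im Q<0$ for $z>0$. So $\Im Q^2>0$, and the first identity in \eqref{ids} gives $F=0$. In the second case $\Re\ga^2\gtrsim k^2$ and $|Q''/Q|\lesssim k/\Im\om$, and we use the second identity.
\end{proof}

From now on $\tw=a\om-\be^2$.

\begin{lemma}\label{long}
There are $\rho,\Lambda>0$ such that the following holds for small $\be$. Let $\al\in\mathfrak r$, $|\al|\le\rho$, $\Re\om\ge0$ and $\Im\om>0$.
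\begin{itemize}
\item[(1)] The pair $(\al,\om)$ is regular if $|\tw|\ge\Lambda\ell^3$ and $0<\arg\tw\le\pi/8$. It is also regular if $|\tw|\ge\be$ and $0<\arg\tw\le\pi/2$.
\item[(2)] If $(\al,\om)$ is not regular and $|\tw|\le\Lambda'\ell^3$, then $|\al|\sim\ell$, with constants depending on $\Lambda'$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $\D=0$, and put
\[
X_1=\be^2\,\frac{\ga-\al+\tau\be}{\al-\tau\be},\qquad X_2=K\al^3,\qquad\Theta=\frac{\be^3}k+k^3.
\]
On $\mathfrak r$, the number $\ga-\al=\be^2/(\ga+\al)$ is $O(\be)$ and has argument in $[0,\pi/6]$, while $\arg(\al-\tau\be)\in[-\pi,-\pi/6]$. Hence
\[
|X_1|\sim\be^3/k,\qquad\arg X_1\in[\pi/6,7\pi/6],\qquad X_2\in-i[0,\infty),\qquad|X_1|+|X_2|\sim\Theta.
\]
The weighted inequality between arithmetic and geometric means gives
\[
k^2\be\le\be^{1/4}\Theta,\qquad(k\be)^{3/2}\le\be^{3/8}\Theta,\qquad k\be^2\le\be^{1/2}\Theta.
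\]
So \eqref{D} implies
\[
|\tw-X_1-X_2|\le\theta\big(|X_1|+|X_2|+|\tw|\big),\qquad\theta=C\big(\rho|\log\rho|+\be^{1/4}\big).
\]
Since $|X_1|^3|X_2|\lesssim\be^9$, the smaller of $X_1,X_2$ is $O(\ell^3)$. Let $X$ be the larger one. For small $\theta$ we obtain
\begin{equation}\label{near}
|\tw-X|\lesssim\ell^3+\theta|\tw|.
\end{equation}
If $|\tw|\le\Lambda'\ell^3$, then $\Theta\lesssim\ell^3$, and this proves (2).

Now fix $\Lambda$ large and $\rho$ small. In both cases of (1), \eqref{near} shows that $|X|\ge|\tw|/2$ and that the arguments of $X$ and $\tw$ differ by less than $\pi/48$. This excludes $X=X_2$. It excludes $X=X_1$ in the first case, because $\pi/6-\pi/8=\pi/24$. In the second case $X=X_1$ is excluded by $|X_1|\lesssim\be^2$.
\end{proof}

\begin{lemma}\label{short}
Fix $\rho>0$. For small $\be$, the pair $(\al,\om)$ is regular whenever $\al\in\mathfrak r$, $|\al|\ge\rho$, $\Im\om>0$ and $0\le\Re\om\le2\be/a$.
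\end{lemma}

\begin{proof}
Otherwise there are $\be_j\to0$, such pairs $(\al_j,\om_j)$, and solutions $\phi_j\in H_0^1$ with $\max|\phi_j|=|\phi_j(z_j)|=1$. By \eqref{cone} and (H),
\[
|Q''/Q|\le C(1+z^{-1}).
\]
The second identity in \eqref{ids} and Hardy's inequality show that $\al_j$ is bounded. We may assume $\al_j\to\al\in\mathfrak r\setminus\{0\}$, so that $\Im\al^2<0$. On $[0,1]$ we have $|\phi_j''|\le C\sup_{[0,1]}|\phi_j'|$, because $\phi_j(0)=0$. By interpolation, $\phi_j$ is bounded in $C^2([0,\infty))$.

In the limit equations below, the coefficient of $\phi$ tends to $\al^2$ or $\al^2+\kappa^2$ at each infinite end. Neither number lies in $(-\infty,0]$. Therefore bounded solutions decay exponentially, together with their derivatives.\smallskip

\noindent\textbf{Case 1.} $z_j$ is bounded.

Along a subsequence, $\om_j\to is$ with $s\in[0,\infty]$. We obtain a nonzero bounded Lipschitz solution of
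\[
\phi''=\Big(\al^2+\frac{\al U''}{\al U-is}\Big)\phi,\qquad\phi(0)=0.
\]
If $s=0$ or $s=\infty$, the potential is $U''/U$ or $0$. It is real, so $\Im\al^2\,\|\phi\|^2=0$, which is impossible. If $0<s<\infty$, put $Q=\al U-is$ and $F=\phi/Q$. Then
\[
\int_0^\infty(Q/\al)^2|F'|^2+Q^2|F|^2=0.
\]
Here $\arg(Q/\al)\in[-\pi/3,0)$ and $\arg Q\in[-\pi/2,-\pi/6]$. The imaginary part gives $F'=0$, hence $\phi=0$, a contradiction.\smallskip

\noindent\textbf{Case 2.} $z_j\to\infty$.

The numbers $s_j=-(\be_j+\om_j)/(\al_jU(z_j))$ have arguments in $[-5\pi/6,-\pi/3]$. We may assume that they converge to some $s$, possibly $0$ or $\infty$. By (H), a subsequence of $\phi_j(z_j+y)$ converges to a nonzero bounded solution of
\[
\phi''=\Big(\al^2+\frac{\kappa^2}{1+se^{\kappa y}}\Big)\phi,\qquad y\in\R.
\]
For $s=0,\infty$ the coefficient is constant and there is no such solution. Otherwise write $s=|s|e^{-i\vartheta}$ with $\vartheta\in[\pi/3,5\pi/6]$. The coefficient is holomorphic and bounded in the strip $0\le\Im y\le\vartheta/\kappa$. So $\phi$ extends to this strip, and Gronwall's inequality on vertical segments shows that it decays exponentially there. On the upper edge the potential is real. Integrating against $\bar\phi$ along that edge gives $\Im\al^2\int|\phi|^2=0$, again a contradiction.
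\end{proof}

\subsection{Construction of the path}

\begin{proof}[Proof of Proposition \ref{pinch}]
\textbf{Step 1.} The saddle.

Write $\al=\ell\xi$, $\tw=K\ell^3\varpi$ and $\eta=\be/\ell\sim\be^{1/4}$. Let $\xi$ range over a compact subset of the interior of $\Sigma$, and $\varpi$ over a bounded subset of the upper half-plane. Then
\[
\frac{\ga\be^2}{\al-\tau\be}=\be^2+\frac{\tau\be^3}\al+\Big(\tau^2+\frac12\Big)\frac{\be^4}{\al^2}+O(\be^{11/4}),
\]
and $\tau\be^3=3K\ell^4$. So \eqref{D} becomes
\begin{equation}\label{scaled}
\frac\D{K\ell^3}=\varpi-h(\xi)-\eta h_1(\xi)+O(\be^{3/8}),\quad
h_1=\Big(3\tau+\frac3{2\tau}\Big)\xi^{-2}+\Big(\tau-\frac{2M}K\Big)\xi^2.
\end{equation}
Restrict $\xi$ further by $\Im h(\xi)\ge1$. By Rouch\'e's theorem there is exactly one zero $\varpi=h_\be(\xi)$ in any fixed large bounded set. It is simple and holomorphic in $\xi$, and $h_\be=h+\eta h_1+O(\be^{3/8})$. By Cauchy's estimates this expansion may be differentiated in the interior. Define $\Omega$ by $a\Omega(\ell\xi)=\be^2+K\ell^3h_\be(\xi)$.

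We have $h'=3(\xi^4-1)/\xi^2$, $h(-i)=4i$ and $h''(-i)=-12i$. Hence $h_\be$ has exactly one critical point near $-i$. It is nondegenerate and equals
\[
\xi_*=-i-\eta\frac{h_1'(-i)}{h''(-i)}+O(\be^{3/8})=-i+\frac\eta6\Big(2\tau+\frac3{2\tau}+\frac{2M}K\Big)+O(\be^{3/8}).
\]
Since $M>0$, we have $\Re\xi_*>0$. Since $h_1(-i)$ is real, $\Im h_\be(\xi_*)=4+O(\be^{3/8})$. This proves \eqref{saddle}.\smallskip

\noindent\textbf{Step 2.} The paths.

Take $\rho,\Lambda$ from Lemma \ref{long}. Fix $r\in(0,1/8]$ so small that $\xi_0=re^{-i\pi/12}$ satisfies $K|h(\xi_0)|>\Lambda+1$. In the variable $\xi$, let $\mathcal P$ run clockwise along $|\xi|=r$ from $\xi_0$ to the line $\Re\xi=\Re\xi_*$, and then down this line to $\xi_*$. It crosses $\mathfrak r$ once, from above. Assertion (1) follows from Step 1 and Hurwitz's theorem.

On the circular part, $\Im h\ge24\sin(\pi/12)-8^{-3}>6$. On the vertical part, the second derivative of $\Im h_\be(\Re\xi_*-iy)$ in $y$ converges uniformly to $6y^{-3}+6y>0$, and the first derivative vanishes at the endpoint. So $\Im h_\be\ge\Im h_\be(\xi_*)$ on all of $\mathcal P$.

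Let $\tw_0=K\ell^3h_\be(\xi_0)$. For small $\be$ we have $\Lambda\ell^3<|\tw_0|<\be$ and $0<\arg\tw_0<\pi/8$. In the variable $\tw$, let $\mathcal W$ descend the imaginary axis to $i\be$, follow $|\tw|=\be$ clockwise to the direction of $\tw_0$, and then go straight to $\tw_0$. On $\mathcal W$ we have $\Im\tw\ge\Im\tw_0$. On $\mathcal W\cup\Omega(\mathcal P)$ we have $0<\Re\om\le2\be/a$. This proves (2).\smallskip

\noindent\textbf{Step 3.} Only one root crosses.

By Lemma \ref{short}, we need only consider $\al'=\ell\xi'\in\mathfrak r$ with $|\al'|\le\rho$. For $\om\in\mathcal W$, apply Lemma \ref{long}(1). Suppose then that $\varpi=h_\be(\xi)$ with $\xi\in\mathcal P$, and that $(\al',\om)$ is not regular. By Lemma \ref{long}(2), $\xi'$ lies in a fixed compact part of $\mathfrak r\setminus\{0\}$. So \eqref{scaled} gives $h(\xi')=\varpi+o(1)$, and
\[
\frac3{2|\xi'|}-|\xi'|^3=\Im h(\xi')\ge3.
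\]
Thus $|\xi'|\le1/2$, and $h_\be(\xi')=h_\be(\xi)$ by the uniqueness in Step 1. For $|\xi'|\le1/2$ and $|\xi|\le1.1$,
\[
\Big|\frac{h(\xi)-h(\xi')}{\xi-\xi'}\Big|=\Big|-\frac3{\xi\xi'}+\xi^2+\xi\xi'+\xi'^2\Big|\ge3.
\]
The divided differences of $h_\be$ converge uniformly to those of $h$ on the compact sets in question. Hence $\xi'=\xi$ for small $\be$, which proves (3).
\end{proof}

\section{Resolvent estimates with no-slip boundary condition}\label{s4}

From now on $\be$ is fixed, and constants may depend on it and on the compact sets below. Consider \eqref{lns} with wavenumber $\tb$. Put
\[
q=i(\al U+\tb V-\om),\qquad\tg^2=\al^2+\tb^2+\mu^2,\qquad\tilde\Delta=\pa_z^2-\tg^2,\qquad P=q-\nu\tilde\Delta,
\]
with $\Re\tg>0$. In this section $k=|\tg|$ and $\ep=\nu k^2$. After absorbing $\mu^2$ in $B_0$, the Fourier--Laplace transform of \eqref{lns} is
\begin{equation}\label{res}
\left\{\begin{aligned}
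&Pu+u_3(U',V',0)+(i\al-\mu,i\tb,\pa_z)p=f+\nu(B_0+i\al B_1+B_2\pa_z)u,\\
&(i\al+\mu)u_1+i\tb u_2+u_3'=0,\qquad u(0)=0.
\end{aligned}\right.
\end{equation}

\begin{proposition}\label{visc}
Let $\mathcal K$ be a compact set of regular pairs and $\mathcal K'$ a compact subset of $\{\Im\om>0\}$. There are $\delta,L',C>0$ with the following property. Let $0<\nu\le\delta$ and $|\tb-\be|\le\delta$, and suppose that
\[
\textup{(i)}\ \ (\al,\om)\in\mathcal K,\qquad\text{or}\qquad\textup{(ii)}\ \ \al\in\R,\ |\al|\ge L',\ \om\in\mathcal K'.
\]
Then \eqref{res} has a unique solution $u\in H^1_0$ for each $f\in L^2$, and $\|u\|\le C\|f\|$. The solution operator is holomorphic in $(\al,\om)$ near $\mathcal K$, and in $\om$ in case \textup{(ii)}.

In case \textup{(i)}, let $f=(0,\chi',-i\tb\chi)$ with $\chi\in C_c^\infty(\R_+)$. As $(\nu,\tb)\to(0,\be)$, the component $u_3$ converges weakly in $L^2$ to the solution $w\in H_0^1$ of
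\begin{equation}\label{rayf}
w''-\ga^2w-\frac{Q''}Qw=-\frac\be Q(\chi''-\ga^2\chi).
\end{equation}
\end{proposition}

For real $\al$ the pressure drops out of the energy identity. So there is $\ep_1$ such that, if $\ep\ge\ep_1$, the weak form of \eqref{res} is uniformly coercive and the Lax--Milgram lemma applies. \emph{We therefore assume $\ep\le\ep_1$ in the rest of this section.} In case (i) we even have $\ep\lesssim\nu$.

In the next two subsections we use the variable $Z=kz$, and all norms and derivatives refer to it. Put $\hat\ga=\tg/k$. Then $P=\mathfrak q-\ep\pa_Z^2$ with $\mathfrak q=q+\ep\hat\ga^2$. In both cases, for small $\delta$,
\begin{equation}\label{q}
\Re\mathfrak q\gtrsim1,\qquad|\mathfrak q(0)|+\sup|\mathfrak q'|\lesssim1,\qquad\Re\hat\ga\gtrsim1.
\end{equation}
In particular $P:H_0^1\to H^{-1}$ is invertible. We denote its inverse by $P^{-1}$.

\subsection{The Dirichlet problem}

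\begin{lemma}\label{dir}
If $g\in H_0^1$ and $\chi=P^{-1}g$, then $\|\chi\|_{H^1}+\ep^{1/4}|\chi'(0)|\lesssim\|g\|_{H^1}$. If $G\in H^{-1}$ and $\zeta_0=P^{-1}G$, then
\[
\|\zeta_0\|_{H^{-1}}+\ep^{1/2}\|\zeta_0\|+\ep^{1/4}\Big|\int_0^\infty\zeta_0e^{-\hat\ga Z}\,dZ\Big|\lesssim\|G\|_{H^{-1}}.
\]
\end{lemma}

\begin{proof}
Test $P\chi=g$ with $\chi$ and with $-\chi''$, and take real parts. By \eqref{q},
\[
\|\chi\|_{H^1}+\ep^{1/2}\|\chi''\|\lesssim\|g\|_{H^1}.
\]
The trace bound follows from $|\chi'(0)|^2\le2\|\chi'\|\|\chi''\|$. The identity $\int\zeta_0g=\langle G,P^{-1}g\rangle$, with the bilinear pairing, bounds $\|\zeta_0\|_{H^{-1}}$. The energy estimate bounds $\ep^{1/2}\|\zeta_0\|$. For the last term, write
\[
e^{-\hat\ga Z}=\big(e^{-\hat\ga Z}-e^{-Z/\sqrt\ep}\big)+e^{-Z/\sqrt\ep}.
\]
The first summand is $O(\ep^{-1/4})$ in $H_0^1$ and the second is $O(\ep^{1/4})$ in $L^2$.
\end{proof}

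\subsection{Boundary corrector}

Let $\A\in H^1$ be the solution of $P\A=0$ with $\A(0)=1$.

\begin{lemma}\label{corr}
For small $\delta$ and large $L'$,
\[
\|\A\|\lesssim\ep^{1/4},\qquad\|\A\|_{H^{-1}}\lesssim\ep^{3/4},\qquad\Big|\int_0^\infty\A e^{-\hat\ga Z}\,dZ\Big|\gtrsim\ep^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $\lambda_0=(\mathfrak q(0)/\ep)^{1/2}$, so that $\Re\lambda_0\sim|\lambda_0|\sim\ep^{-1/2}$. Then
\[
\A=e^{-\lambda_0Z}+\A_1,\qquad\A_1=-P^{-1}\big[(\mathfrak q-\mathfrak q(0))e^{-\lambda_0Z}\big].
\]
The energy estimate gives $\|\A_1\|+\ep^{1/2}\|\A_1'\|\lesssim\ep^{3/4}$, which proves the first bound. For $g\in H_0^1$, integration by parts gives $\int\A g=\ep(P^{-1}g)'(0)$. So the second bound follows from Lemma \ref{dir}.

The moment equals $(\lambda_0+\hat\ga)^{-1}+O(\ep^{3/4})$. This proves the third bound for $\ep\le\ep_0$, with some $\ep_0>0$, and in particular in case (i).

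Suppose that the third bound fails in case (ii) for $\ep\in[\ep_0,\ep_1]$, however large $L'$ is. Then there is a sequence with $\al\to\pm\infty$, along which $\ep$ and $\om$ converge and the moment tends to zero. Here $\hat\ga=1$, and $\mathfrak q\to\ep-i\om\pm iaZ$ locally uniformly. The functions $\A$ are bounded in $H^1$. A weak limit satisfies
\[
\ep(\A''-\A)=(-i\om\pm iaZ)\A,\qquad\A(0)=1,\qquad\int_0^\infty\A e^{-Z}\,dZ=0.
\]
This contradicts Lemma \ref{couette}.
\end{proof}

\begin{lemma}\label{clamp}
For each $G\in H^{-1}$, the problem $P(\pa_Z^2-\hat\ga^2)w=G$, $w(0)=w'(0)=0$, has a unique solution $w\in H^3$. It satisfies
\[
\|w\|_{H^1}+\ep^{1/2}\|w''\|\lesssim\|G\|_{H^{-1}}.
\]
\end{lemma}

\begin{proof}
Put $\zeta=w''-\hat\ga^2w$. Given $w(0)=0$, the condition $w'(0)=0$ is equivalent to $\int\zeta e^{-\hat\ga Z}=0$. Hence the only solution is given by
\[
\zeta=\zeta_0-\frac{\int\zeta_0e^{-\hat\ga Z}}{\int\A e^{-\hat\ga Z}}\,\A,\qquad\zeta_0=P^{-1}G.
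\]
By Lemmas \ref{dir} and \ref{corr}, the quotient is $O(\ep^{-3/4}\|G\|_{H^{-1}})$. Therefore $\|\zeta\|_{H^{-1}}+\ep^{1/2}\|\zeta\|\lesssim\|G\|_{H^{-1}}$, and we invert $\pa_Z^2-\hat\ga^2$ with the Dirichlet condition.
\end{proof}

\subsection{The full system}

\begin{proof}[Proof of Proposition \ref{visc}]
We return to the variable $z$.\smallskip

\noindent\textbf{Step 1.} The case $B=0$.

Set $w=u_3$ and $\upsilon=(i\al-\mu)u_2-i\tb u_1$. Eliminating the pressure, we find that \eqref{res} is equivalent to
\begin{align}
&P\tilde\Delta w-q''w-\mu(U'w)'=-\big((i\al+\mu)f_1+i\tb f_2\big)'-\tg^2f_3,\label{os}\\
&P\upsilon=(i\al-\mu)(f_2-V'w)-i\tb(f_1-U'w),\label{sq}
\end{align}
with $w(0)=w'(0)=\upsilon(0)=0$. The components $u_1,u_2$ are recovered from $w',\upsilon$ by a linear system with determinant $-\tg^2$.

Divide \eqref{os} by $k^2$ and use the norms in $Z$. The right side is then $O(\|f\|)$ in $H^{-1}$. We claim that the estimate of Lemma \ref{clamp} holds for the whole operator on the left.

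In case (ii), the two extra terms have norm $O(k^{-1})$ from $H_0^1$ to $H^{-1}$. A Neumann series proves the claim for large $L'$.

In case (i), the extra terms are compact from $H^3$ to $H^{-1}$, so it suffices to prove an a priori bound in $H^1$. If there were none, we would have $(\nu_j,\tb_j)\to(0,\be)$, a convergent sequence of pairs in $\mathcal K$, and functions with $\|w_j\|_{H^1}=1$ whose images tend to zero in $H^{-1}$. Any weak limit of $w_j$ lies in $H_0^1$ and solves \eqref{ray}, so it vanishes. Since $q''$ decays at infinity, $q''w_j\to0$ in $L^2$. Also $\mu_j(U'w_j)'\to0$ in $L^2$. Lemma \ref{clamp} now gives $\|w_j\|_{H^1}\to0$, a contradiction. The claim follows.

The energy estimate for \eqref{sq} gives $\|\upsilon\|+\nu^{1/2}\|\pa_z\upsilon\|\lesssim k(\|f\|+\|w\|)$. Using $\ep\le\ep_1$, we conclude that
\begin{equation}\label{H1}
\|u\|+\nu^{1/2}\big(\|\pa_zu\|+k\|u\|\big)\lesssim\|f\|.
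\end{equation}
The equations \eqref{os}--\eqref{sq} depend holomorphically on $(\al,\om)$, and invertibility is an open condition. This gives the holomorphy.\smallskip

\noindent\textbf{Step 2.} Lower-order terms and the limit.

By \eqref{H1}, the last term in the first line of \eqref{res} has norm $O(\nu^{1/2}\|f\|)$ on the solution from Step 1. A Neumann series gives existence, uniqueness, holomorphy and \eqref{H1} for general $B$.

For $f=(0,\chi',-i\tb\chi)$, the right side of \eqref{os} is $-i\tb\tilde\Delta\chi$, plus a contribution of $B$ which is $O(\nu^{1/2})$ in $H^{-1}$. In case (i), $w$ is bounded in $H_0^1$. Since $q\to iQ$, every weak limit solves \eqref{rayf}. That solution is unique because $(\al,\om)$ is regular.
\end{proof}

\section{Absolute instability}\label{s5}

We prove Theorem \ref{main} with $\sigma_*(\be)=\Im\om_*$. Hats denote the Fourier transform in $x$, which is entire in $\al$ for compactly supported functions.

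\subsection{Choice of the data}

Let $F_*,Q_*,\ga_*$ be the values of $F,Q,\ga$ at $(\al_*,\om_*)$. We have $F_*\not\equiv0$, $F_*(0)=0$ and $\Re\ga_*>0$, and $F_*$ decays. Hence $F_*''-\ga_*^2F_*\not\equiv0$. Also $F_*$ has only isolated zeros. So we can choose $\psi\in C_c^\infty(\R\times\R_+)$ and $g\in C_c^\infty(\mathcal O)$ with
\begin{equation}\label{generic}
\int_0^\infty(F_*''-\ga_*^2F_*)\,\hat\psi(\al_*,z)\,dz\ne0,\qquad\int_0^\infty Q_*F_*\,\hat g(-\al_*,z)\,dz\ne0.
\end{equation}
Let $u$ solve \eqref{res} with $f=(0,\pa_z\hat\psi(\al,\cdot),-i\tb\hat\psi(\al,\cdot))$, and put
\[
\Phi(\al,\om)=\int_0^\infty u_3(z)\,\hat g(-\al,z)\,dz.
\]
Define $\Phi_0$ in the same way from the solution of \eqref{rayf} with $\chi=\hat\psi(\al,\cdot)$.

Let $\phi_+=QF$, and let $\phi_0$ solve \eqref{ray} with $\phi_0(0)=0$, $\phi_0'(0)=1$. Since $\phi_+(0)=-\D/a$, Green's formula gives $\Phi_0=\mathcal N/\D$ near $(\al_*,\om_*)$, where
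\[
\mathcal N=-a\be\iint\phi_0(\min(z,s))\,\phi_+(\max(z,s))\,\hat g(-\al,z)\,\frac{(\pa_s^2-\ga^2)\hat\psi(\al,s)}{Q(s)}\,ds\,dz
\]
is holomorphic. At $(\al_*,\om_*)$ the function $\phi_0$ is a nonzero multiple of $\phi_+$. After an integration by parts, $\mathcal N(\al_*,\om_*)$ is therefore a nonzero multiple of the product of the two integrals in \eqref{generic}.

Near $\al_*$ choose a holomorphic coordinate $\zeta$ with $\Omega=\om_*+\zeta^2$. Stop the arc $\mathcal P$ at a point $\al_1$ close to $\al_*$, and continue it along half of the circle $|\zeta|=|\zeta(\al_1)|$ to the point $\al_2$ with $\zeta(\al_2)=-\zeta(\al_1)$. Then $\Omega(\al_1)=\Omega(\al_2)=:\om_1$, and
\[
\operatorname*{Res}_{\al=\al_j}\Phi_0(\al,\om_1)=-\frac{\mathcal N(\al_j,\om_1)}{E(\al_j,\om_1)\,\Omega'(\al_j)},\qquad j=1,2.
\]
The quotient of these residues tends to $-1$ as $\al_1\to\al_*$. We fix $\al_1$ so close to $\al_*$ that
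\begin{equation}\label{resid}
\operatorname*{Res}_{\al=\al_1}\Phi_0(\al,\om_1)\ne\operatorname*{Res}_{\al=\al_2}\Phi_0(\al,\om_1).
\end{equation}
We also require that $\Im\Omega>\sigma$ and $\Re\Omega>0$ on the half circle, and that all points of $\mathfrak r$ be regular for these frequencies. This is possible by Proposition \ref{pinch}(3), Lemma \ref{easy} and the openness of the regular set.

\subsection{Continuation of the Laplace transform}

Let $\om(s)$ be the compact path which follows $\mathcal W$ from a point with $\Im\om>\max(C_0,C_2/\be)$, and then follows the image under $\Omega$ of the modified arc. On its second part write $\om(s)=\Omega(\al(s))$. The whole path lies in $\{\Im\om>\sigma,\ \Re\om>0\}$.

Take $L>C_2/\sigma$ so large that the arc lies in $|\al|<L$. Let $\Gamma$ be the contour which runs from $-\infty$ to $0$, along $\mathfrak r$ to $Le^{-i\pi/6}$, along $|\al|=L$ to $L$, and then to $+\infty$. By Lemma \ref{easy} and Proposition \ref{pinch}, all of $\Gamma$ is regular at $\om(s)$, except at the single parameter $s_c$ at which $\al(s)$ crosses $\mathfrak r$. At that parameter only the point $\al(s_c)$ fails to be regular.

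We attach a contour $\Gamma_s$ to each $s$ as follows.
\begin{itemize}
\item For $s<s_c$, take $\Gamma$.
\item For $s$ near $s_c$, take $\Gamma$ indented below $\al(s_c)$ along a small semicircle.
\item For $s>s_c$, take $\Gamma$ together with a small positively oriented circle around $\al(s)$.
\end{itemize}
By Proposition \ref{pinch}(1), the zero $\al(s)$ is isolated and is the only one nearby. So each contour remains regular for $\om$ near $\om(s)$, and finitely many contours suffice. On overlapping parameter intervals, consecutive contours differ by the boundary of a compact region of regular points. At the initial frequency the same is true of $\R$ and $\Gamma$, by Lemma \ref{easy}.

Let $\mathcal K'$ be a compact neighborhood of the path, and let $L'$ be given by case (ii) of Proposition \ref{visc}. The parts of these contours in $|\al|\le\max(L,L')$ and the regions just described, together with the corresponding frequencies, form one compact set $\mathcal K$ of regular pairs. This set does not depend on $\nu$ or $\tb$. Take $\nu$ and $|\tb-\be|$ small enough for Proposition \ref{visc} to apply.

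For the solution of the initial value problem, Plancherel's theorem gives
\[
I(\om):=2\pi\int_0^\infty e^{i\om t}\iint u_3(t,x,z)\,g(x,z)\,dx\,dz\,dt=\int_\R\Phi(\al,\om)\,d\al
\]
near the initial frequency. On the real tails $\Phi$ decays rapidly, uniformly in $\om\in\mathcal K'$. By Cauchy's theorem, the functions $\int_{\Gamma_s}\Phi(\al,\om)\,d\al$ are thus an analytic continuation of $I$ along the path.

\subsection{End of the proof}

Suppose that Theorem \ref{main} fails for this $\psi$ along a sequence $(\nu,\tb)\to(0,\be)$. For each member of the sequence, $\|u_3(t)\|_{L^2(\mathcal O)}=O(e^{\sigma t})$. So $I$ is holomorphic in $\{\Im\om>\sigma\}$ and coincides with its continuation along the path.

The path visits $\om_1$ twice, with $\al(s)=\al_1$ and with $\al(s)=\al_2$. The two integrals over $\Gamma$ are the same. Hence, for fixed small circles around these points,
\[
\oint_{\al_1}\Phi(\al,\om_1)\,d\al=\oint_{\al_2}\Phi(\al,\om_1)\,d\al.
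\]
By Proposition \ref{visc}, $\Phi\to\Phi_0$ pointwise and boundedly on these circles. The limit of the last identity contradicts \eqref{resid}. This proves Theorem \ref{main}.\qed

\appendix

\section{The von K\'arm\'an profile}

The existence of von K\'arm\'an's flow was proved by McLeod \cite{Mc}, and its expansion at infinity goes back to Cochran \cite{Co}. We include a proof of exactly the properties that we use.

\begin{lemma}\label{profile}
Problem \eqref{vk} has a solution. Every solution satisfies \textup{(H)} and has $H$ bounded.
\end{lemma}

\begin{proof}
Put $W=-H$, $S=V+1$ and $\mathcal E=\exp\int W$. The equations are
\[
(\mathcal EU')'=\mathcal E(U^2-S^2),\qquad(\mathcal ES')'=2\mathcal EUS,\qquad W'=2U.
\]

\noindent\textbf{Step 1.} Existence.

For $\vartheta\in[0,\pi/2]$ and large $z$, the contraction principle solves
\[
\mathcal Z=e^{i\vartheta-z}+\int_z^\infty(e^{y-z}-1)\big(\mathcal Z^2+(1-W)\mathcal Z'\big)\,dy,\qquad W=1-2\int_z^\infty\Re\mathcal Z.
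\]
Then $U+iS=\mathcal Z=e^{i\vartheta-z}+O(e^{-2z})$ solves the differential equations and is continuous in $\vartheta$. For $\vartheta<\pi/2$, let $(z_\vartheta,\infty)$ be the largest interval on which $U,W>0$. There $W<1$ and $\int U\le1/2$. Viewing the equations as linear ones with coefficients $W$ and $U$, we see that no blow-up occurs at a finite $z_\vartheta$.

For $\vartheta=0$ we have $S=0$ and $U'+WU=-3\int_z^\infty U^2$. So $U'<0$, the point $z_0$ is finite, and $W(z_0)=0<U(z_0)$.

For $\vartheta>0$ we have $S>0>S'$ on the interval. Suppose that $z_\vartheta=-\infty$. Then $S\ge c>0$ on $z\le0$, and since $U$ is integrable there is a negative point where $U<c/2$ and $U'>0$. To the left of it $U''\le-3c^2/4$, so $U$ reaches zero, a contradiction. Thus $z_\vartheta$ is finite. If $U(z_\vartheta)=0$, then $U'(z_\vartheta)>0$, since otherwise $U''(z_\vartheta)=-S^2<0$.

It follows that the set of $\vartheta$ for which only $W$ vanishes at $z_\vartheta$, and the set for which only $U$ does, are open in $[0,\pi/2)$. The first contains $0$. The second contains all $\vartheta$ near $\pi/2$, because $U=-\frac12e^{-2z}+O(e^{-3z})$ at $\vartheta=\pi/2$. By connectedness, $U$ and $W$ vanish together for some $\vartheta>0$. A translation and the scaling $(W,U,S)\mapsto(cW,c^2U,c^2S)(cz)$ give a solution of \eqref{vk}.\smallskip

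\noindent\textbf{Step 2.} Properties of an arbitrary solution.

The maximum principle gives $S>0$. Then $\mathcal ES'$ increases, and $S(\infty)=0$ forces $S'<0$ on $[0,\infty)$. Hence $V<0$ for $z>0$, and $b>0$. Also $a>0$, because $U>0$ and $U''(0)=-1$.

The function $y=-S'/S>0$ satisfies $y'=y(y-W)-2U$, and $W$ increases. If $y<W$ at some point, then $y$ decays exponentially and $S(\infty)>0$. So $y\ge W$. Normalizing $\mathcal E(0)=1$, we get $S\le\mathcal E^{-1}$ and $(\mathcal EU')'\ge-\mathcal E^{-1}$. Therefore $\mathcal EU'$ is bounded below and $U\lesssim\int_z^\infty\mathcal E^{-1}$.

Thus $W$ converges exponentially to some $\kappa>0$, and $\mathcal E\sim e^{\kappa z}$, $U+S\lesssim e^{-\kappa z}$. The linear equation for $S$ is an exponentially small perturbation of $S''+\kappa S'=0$, so $S\sim e^{-\kappa z}$. The product $\mathcal EU'$ has a limit, which is at most zero. If the limit were zero, we would have $U=O(e^{-2\kappa z})$ and $\mathcal EU'=\int_z^\infty\mathcal E(S^2-U^2)>0$ for large $z$. This is incompatible with $U>0=U(\infty)$. The limit is therefore negative, and the asymptotics in (H) follow from the equations.
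\end{proof}

\section{Couette flow on the half-line}

We use Romanov's theorem \cite{Ro} that plane Couette flow is spectrally stable at every Reynolds number, in the following rescaled form. \emph{For $\ep,L>0$, $s\in\R\setminus\{0\}$ and $\Re\lambda\ge0$, the problem}
\[
\ep(\pa_Z^2-1)^2\phi=(\lambda+isZ)(\pa_Z^2-1)\phi,\qquad\phi=\phi'=0\ \text{ at }Z=0,L,
\]
\emph{has only the zero solution.} The following consequence is known in other forms, see \cite{AH}.

\begin{lemma}\label{couette}
Let $\ep>0$, $s\in\R\setminus\{0\}$ and $\Re\lambda>0$. If $\A\in L^2(\R_+)$ is a nonzero solution of $\ep(\A''-\A)=(\lambda+isZ)\A$, then $\int_0^\infty\A e^{-Z}\,dZ\ne0$.
\end{lemma}

\begin{proof}
By conjugation we may assume $s>0$. Let $\A$ and $\mathcal B$ be the Airy functions $\mathrm{Ai}$ and $\mathrm{Bi}$ evaluated at $e^{i\pi/6}(s/\ep)^{1/3}(Z+(\lambda+\ep)/(is))$. The first spans the solutions in $L^2$. Put $\A_\pm=\int_0^Le^{\pm Z}\A$ and $\mathcal B_\pm=\int_0^Le^{\pm Z}\mathcal B$.

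A function $\zeta$ has the form $\phi''-\phi$, with $\phi$ satisfying the four boundary conditions, exactly when $\int_0^Le^{\pm Z}\zeta=0$. So Romanov's theorem says that $\A_-\mathcal B_+-\A_+\mathcal B_-$ has no zeros in $\Re\lambda>0$.

By the asymptotics of the Airy functions, as $L\to\infty$ the integrals $\A_\pm$ converge and
\[
\mathcal B_\pm=e^{\pm L}\mathcal B(L)\,(isL/\ep)^{-1/2}(1+o(1)),
\]
locally uniformly in $\lambda$. Hence $\A_--\A_+\mathcal B_-/\mathcal B_+$ converges locally uniformly to $\int_0^\infty\A e^{-Z}$. This limit is not identically zero, since it is asymptotic to $(\ep/\lambda)^{1/2}\A(0)$ as $\lambda\to+\infty$. By Hurwitz's theorem it has no zeros in $\Re\lambda>0$.
\end{proof}

\end{document}
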